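\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}{Problem}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Chromatic number of a sparse random subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
If every edge of $K_k$ is kept with probability $p$, where $2/k\le p\le 1/2$, the resulting graph has chromatic number $\Theta(pk/\log(pk))$ w.h.p. Bukh asked, for $p=1/2$, whether every $k$-chromatic graph obeys the same lower bound, and Mohar and Wu proved the fractional analogue. We show that a random subgraph of any $k$-chromatic graph, with any number of vertices, has chromatic number $\Omega(\min\{pk/\log(pk),\sqrt k\})$ with probability $1-2e^{-\Omega(k/\log k)}$. Thus the sparse version of Bukh's question has an affirmative answer for the ordinary chromatic number, in the whole range $2/k\le p\le(\log k)/\sqrt k$.
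\end{abstract}

\section{Introduction}

For a finite graph $G$ and $p\in(0,1)$, the \emph{random subgraph} $G_p$ is obtained by keeping the edges of $G$ independently, each with probability $p$. When $G=K_k$ and $2/k\le p\le1/2$, the chromatic number of $G_p$ has order $pk/\log(pk)$ w.h.p.\ \cite{Bol,Luc}. It is natural to ask whether some other $k$-chromatic graph can lose much more of its chromatic number. For $p=1/2$ this is a question of Bukh (see \cite{BKN,Shi}), and Shinkar \cite{Shi} proposed comparing $G$ with $K_k$ for other values of $p$ as well.

\begin{problem}[Bukh, for $p=1/2$]
\label{prb:Bukh}
Is it true that every graph $G$ with $\chi(G)=k$ satisfies
$$\EE(\chi(G_p))=\Omega\Bigl(\frac{pk}{\log(pk)}\Bigr)\,?$$
\end{problem}

The known bounds of roughly this strength involve more than $\chi(G)$. An argument of Alon, Krivelevich and Sudakov \cite{AKS} gives $\chi(G_p)\ge pk/(2\log n)$ w.h.p.\ for graphs with $n$ vertices; see \cite{BKN}. Shinkar \cite{Shi} obtained the desired bound for graphs with independence number $O(n/k)$. Mohar and Wu \cite{MW} answered Bukh's question for the fractional chromatic number. These results say nothing about very large graphs with bounded fractional chromatic number. For arbitrary graphs, a product coloring shows that $\EE(\chi(G_p))\ge k^p$ when $1/p$ is an integer; see \cite{BDLRT,BKN,Shi} for this and related results. This gives $\sqrt k$ for $p=1/2$, but only a constant once $p\le1/\log k$.

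Our main result holds for all graphs and does not involve their size. Logarithms are natural unless a base is shown.

\begin{thm}
\label{thm:main}
There is an absolute constant $C$ with the following property. Let $G$ be a graph, let $p\in(0,1)$, and let $q$ be a positive integer. If\/ $G_p$ is $q$-colorable with probability $\delta>0$, then
$$
\chi(G)\le 4q^2+C\,\frac{q\log(2q)}{p}+C\log\frac2p\,\log\frac2\delta .
$$
\end{thm}

Solving for $q$ gives the following.

\begin{cor}
\label{cor:main}
There is an absolute constant $\gamma>0$ such that if $\chi(G)=k$ and $2/k\le p<1$, then
$$
\chi(G_p)\ge\min\Bigl\{\frac{\gamma\,pk}{\log(pk)},\ \frac{\sqrt k}{3}\Bigr\}
$$
with probability at least\/ $1-2e^{-\gamma k/\log k}$.
\end{cor}

This answers Problem \ref{prb:Bukh} in the affirmative for $2/k\le p\le(\log k)/\sqrt k$. The complete graph shows that the bound is best possible there, up to a constant factor. At the lower end of the range, for every fixed $q\ge2$, a density of $O(q\log q/k)$ suffices to make a random subgraph of any $k$-chromatic graph non-$q$-colorable w.h.p. At the upper end, chromatic number $\sqrt k/3$ survives when only an $O((\log k)/\sqrt k)$ fraction of the edges is kept.

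We do not settle the case $p=1/2$, where Corollary \ref{cor:main} gives only the order $\sqrt k$. By monotonicity, extending our range of $p$ upwards by an unbounded factor would improve that order.

\section{Couplings and regular measures}

Throughout, a \emph{$Q$-coloring} is any map from the vertices to $\{1,\dots,Q\}$, proper or not. A proper coloring of $G_p$ is a coloring of $G$ in which a typical vertex has few neighbors of its own color. The difficulty lies in the exceptional vertices, which may carry most of the chromatic number although they are rare. We will couple two such colorings so that a vertex is extremely unlikely to be exceptional in both. The edges that remain monochromatic at the exceptional vertices will then be so improbable that almost all of them fit into two $q$-colorable subgraphs of $G$.

This section contains the probabilistic tools. We let $V$ be a finite set and $\omega$ a random element with finitely many values, each of positive probability. Shannon entropy is denoted by $\Ent$.

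The first lemma turns entropy into large values of independent variables. Exposing heavier vertices first is reminiscent of the principal sets of \cite{MW}. Entropy bounds of a similar kind are known for random perturbation models \cite{MHJ}.

\begin{lem}
\label{lem:chain}
Let $\emptyset=W_0\subseteq W_1\subseteq\cdots$ be subsets of $V$ that are determined by $\omega$. Then $\omega$ can be coupled with independent exponential variables $X_v$ $(v\in V)$ of mean $1$ so that
$$
\sum_{i\ge1}2^{-i}\Ent(W_i)\le\sum_{i\ge1}2^{-i}\,\EE\sum_{v\in W_i}(X_v+2).
$$
\end{lem}

\begin{proof}
For $i=1,2,\dots$, go through $V$ in a fixed order and ask, for each $v\notin W_{i-1}$, whether $v\in W_i$. Let $\pi_{i,v}$ be the probability of a positive answer, given all previous answers. Put $\pi_{i,v}=0$ if $v\in W_{i-1}$, and let $\Pi_{i,v}=\sum_{j\le i}\pi_{j,v}$. Then $\EE\sum_v\Pi_{i,v}=\EE|W_i|$.

We generate the answers from independent uniform variables $\xi_v\in(0,1)$. When we ask about $v$, the previous answers have told us only that $\xi_v$ is uniform on some interval $(a,1)$. We answer positively if $\xi_v\le a+(1-a)\pi_{i,v}$. The answers have the correct law, and we sample $\omega$ conditionally on them. Let $X_v=-\log\xi_v$. If $v\in W_i\setminus W_{i-1}$, then $\xi_v\le\Pi_{i,v}$, and so $X_v\ge\log(1/\Pi_{i,v})$.

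For $0<\pi\le\Pi$, the entropy of an answer with success probability $\pi$ is at most
$$
\pi\log\frac1\pi+\pi=\pi\log\frac1\Pi+\pi\log\frac\Pi\pi+\pi\le\pi\log\frac1\Pi+\Pi .
$$
Since $\Pi_{j,v}$ is known before the corresponding question is asked, the chain rule gives
$$
\Ent(W_i)\le\sum_{j\le i}\EE\Bigl(\sum_{v\in W_j\setminus W_{j-1}}\log\frac1{\Pi_{j,v}}+\sum_v\Pi_{j,v}\Bigr)
\le\EE\sum_{v\in W_i}X_v+\sum_{j\le i}\EE|W_j| .
$$
Multiply by $2^{-i}$ and sum over $i$.
\end{proof}

Let $I$ be $(0,1)$ or $(0,\infty)$, and let $\alpha\ge1$. A probability measure on $I^V$ is \emph{$\alpha$-regular} if it has a density of the form
$$
e^{-g(x)}\prod_{v\in V}x_v^\alpha ,\qquad\hbox{where $g$ is convex on $I^V$}.
$$
Any coupling with a regular measure can be adjusted so that its conditional laws are regular. The idea of obtaining log-concave conditional laws from an entropy-maximizing coupling comes from Hua, Song and Tudose \cite{HST}.

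\begin{lem}
\label{lem:smooth}
Suppose that $\omega$ is coupled with a random vector $X$ whose law is $\alpha$-regular. Then $X$ can be coupled with a random element $\omega'$, having the same possible values as $\omega$, so that for every value $\sigma$ the law of $X$ given $\omega'=\sigma$ is $\alpha$-regular and
$$
\frac12\le\frac{\EE(X_v\mid\omega'=\sigma)}{\EE(X_v\mid\omega=\sigma)}\le2\qquad\hbox{for all $v\in V$}.
$$
\end{lem}

\begin{proof}
The law of $X$ is log-concave, so its moments are finite. For affine functions $\ell_\sigma(x)=\langle a_\sigma,x\rangle+b_\sigma$, define $\omega'$ by
$$\Pr(\omega'=\sigma\mid X)=e^{\ell_\sigma(X)}\Big/\sum_\tau e^{\ell_\tau(X)}.$$
The function $\log\sum_\tau e^{\ell_\tau}-\ell_\sigma$ is convex, so all conditional laws of $X$ given $\omega'$ are $\alpha$-regular. To choose the coefficients $z=(a_\sigma,b_\sigma)_\sigma$, consider
$$
\Psi(z)=\EE\log\sum_\tau e^{\ell_\tau(X)}-\EE\,\ell_\omega(X)\ \ge\ 0 .
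$$
The partial derivatives of $\Psi$ are
$$\Pr(\omega'=\sigma)-\Pr(\omega=\sigma)\quad\hbox{and}\quad \EE(X_v\one_{\omega'=\sigma})-\EE(X_v\one_{\omega=\sigma}).$$
At a minimum of $\Psi(z)+\varepsilon|z|^2$ we have $|\nabla\Psi(z)|=2\varepsilon|z|\le2\sqrt{\varepsilon\Psi(0)}$. Any sufficiently small $\varepsilon>0$ therefore gives the claim.
\end{proof}

The means of a regular measure control the joint tails of any number of its coordinates.

\begin{lem}
\label{lem:tails}
Let $\mu$ be an $\alpha$-regular measure, and let $m_v$ be the mean of $x_v$.
\begin{enumerate}
\item[\rm(a)] $\mu(x_v\le s)\le e\,(4s/m_v)^\alpha$ for all $v\in V$ and $s>0$.
\item[\rm(b)] Let $\alpha=8$ and $Y\subseteq V$. If $b_v\ge20$ and $m_v\le1/(8b_v)$ for all $v\in Y$, then
$$\mu\bigl(x_v\ge\tfrac12\hbox{ for all }v\in Y\bigr)\le\exp\Bigl(-\sum_{v\in Y}b_v\Bigr).$$
\end{enumerate}
\end{lem}

\begin{proof}
Let $0<\lambda<1$. The Pr\'ekopa--Leindler inequality (see \cite{Gar}) states that nonnegative integrable functions with $f_3(\lambda x+(1-\lambda)y)\ge f_1(x)^\lambda f_2(y)^{1-\lambda}$ for all $x,y$ satisfy $\int f_3\ge(\int f_1)^\lambda(\int f_2)^{1-\lambda}$. Let $f_1$ and $f_2$ be the restrictions of the density of $\mu$ to sets $A$ and $B$, and let $f_3$ be a suitable multiple of that density. The convexity of $g$ gives
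\begin{equation}
\label{eq:PL}
\mu(A)^\lambda\mu(B)^{1-\lambda}\le\sup_{x\in A,\,y\in B}\ \prod_{v\in V}\biggl(\frac{x_v^\lambda y_v^{1-\lambda}}{\lambda x_v+(1-\lambda)y_v}\biggr)^{\alpha}.
\end{equation}
Every factor on the right is at most $1$.

(a) A log-concave probability measure gives mass at least $1/e$ to every closed half-space containing its mean \cite{LV}. So we may use (\ref{eq:PL}) with $\lambda=1/2$, $A=\{x_v\le s\}$ and $B=\{y_v\ge m_v\}$ to get $\mu(A)/e\le(4s/m_v)^\alpha$.

(b) Assume that $Y\ne\emptyset$. Let $A$ be the event in question, let $b=\sum_{v\in Y}b_v$, and let $\lambda=1/b$. Call $v\in Y$ \emph{low} for $y$ if $y_v\le1/(2b_v)$. Each $v$ is low with probability at least $3/4$. Let $B$ be the set of those $y$ for which the sum of $b_v$ over the low vertices is at least $b/2$. Markov's inequality gives $\mu(B)\ge1/2$.

If $x\in A$ and $v$ is low for $y$, then $u=x_v/y_v\ge b_v$. The corresponding fraction in (\ref{eq:PL}) is $u^\lambda/(1+\lambda(u-1))$, which decreases for $u\ge1$. Since $\lambda b_v\le1$ and $\log(1+z)\ge z\log2$ on $[0,1]$, the logarithm of this fraction is at most
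$$\lambda\bigl(\log b_v-(b_v-1)\log2\bigr)\le-\lambda b_v/2 .$$
The last step uses $b_v\ge20$. Hence $\mu(A)^\lambda\le2\exp(-8\lambda b/4)=2e^{-2}<e^{-1}$.
\end{proof}

Our last tool is a variant of a theorem of Li \cite{Li}, who showed that a spread random set can be covered by two samples of a product measure. No novelty is claimed for the Fourier method. We need a version that covers whole blocks and applies to families of small measure.

Let $E$ be a finite set, and let $\mathcal S$ be a family of pairwise disjoint nonempty subsets of $E$. For $F\subseteq\bigcup\mathcal S$ we put
$$
\Lambda_{\mathcal S}(F)=\prod_{S\in\mathcal S:\ S\cap F\ne\emptyset}2p^{-|S|},
$$
and for all other $F\subseteq E$ we put $\Lambda_{\mathcal S}(F)=0$.

\begin{lem}
\label{lem:cover}
Suppose that a $p$-random subset of $E$ belongs to a family $\mathcal D$ with probability $\delta>0$. Let $\mathcal S$ be random, with $\EE\,\Lambda_{\mathcal S}(F)\le1$ for every $F\subseteq E$. Then, with probability at least $1/2$, there are $R,R'\in\mathcal D$ such that all but at most $\log_2(2/\delta)$ members of $\mathcal S$ are contained in $R$ or contained in $R'$.
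\end{lem}

\begin{proof}
We work in $L^2$ of the $p$-biased product measure. Let $f=\one_{\mathcal D}$, and let $\hat f(F)$, $F\subseteq E$, be its coefficients in the usual orthonormal product basis. Then $\sum_F\hat f(F)^2=\delta$.

Fix $\mathcal S$ for the moment. For $S\in\mathcal S$, the function $\psi_S(R)=1-p^{-|S|}\one_{S\subseteq R}$ has mean $0$ and squared norm $p^{-|S|}-1$. For $\mathcal T\subseteq\mathcal S$, let $\psi_{\mathcal T}=\prod_{S\in\mathcal T}\psi_S$. Taking independent $p$-random sets $R$ and $R'$, define the polynomial
$$
P(z)=\EE\Bigl(f(R)f(R')\prod_{S\in\mathcal S}\bigl(1-z\,\psi_S(R)\psi_S(R')\bigr)\Bigr)
=\sum_{\mathcal T\subseteq\mathcal S}(-z)^{|\mathcal T|}\langle f,\psi_{\mathcal T}\rangle^2 .
$$
The expansion of $\psi_{\mathcal T}$ involves only those sets $F\subseteq\bigcup\mathcal T$ that meet every member of $\mathcal T$. Each $F$ occurs for at most one $\mathcal T$. By the Cauchy--Schwarz inequality,
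$$
\max_{|z|=2}|P(z)|\le\sum_{F\subseteq E}\Lambda_{\mathcal S}(F)\hat f(F)^2 .
$$
The right-hand side has expectation at most $\delta$, so it is at most $2\delta$ with probability at least $1/2$.

Suppose that this happens. Let $m$ be the least number of members of $\mathcal S$ that are contained in neither $R$ nor $R'$, over all $R,R'\in\mathcal D$. Each such member contributes a factor $1-z$, so $P$ has a zero of order at least $m$ at $z=1$. Since $P(0)=\delta^2$, Jensen's formula for the disk $|z|\le2$ gives $2^m\delta^2\le2\delta$.
\end{proof}

\section{Chromatic number of a random subgraph}

For a coloring $c$ of a graph $H$, let $M(c)$ be the set of monochromatic edges, and let $e_c(W)$ be the number of those with both ends in $W$. Given $r>0$ and $h\ge0$, we say that a random coloring $c$ of $H$ is \emph{$(r,h)$-fair} if
$$
\Pr(F\subseteq M(c))\le e^{h-r|F|}\qquad\hbox{for every }F\subseteq E(H).
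$$

\begin{lem}
\label{lem:order}
Suppose that $H$ has an $(r,h)$-fair random $Q$-coloring, and let $\alpha\ge6+\log Q$. Then there are a set $D$ of at most $h$ vertices and a random $Q$-coloring $c$ of $H-D$, coupled with independent exponential variables $X_v$ of mean $1$, with the following property. For each value of $c$, the vertices of $H-D$ can be ordered so that the number $d_v(c)$ of earlier neighbors of $v$ having the color of $v$ satisfies
$$r\,d_v(c)\le4\bigl(\EE(X_v\mid c)+\alpha\bigr).$$
\end{lem}

\begin{proof}
Let $c$ be the fair coloring. Choose a maximal set $D$ that has a coloring $c_0$ with
$$\Pr(c|_D=c_0)\ge\exp\bigl(|D|-r\,e_{c_0}(D)\bigr).$$
The empty set qualifies, and fairness gives $|D|\le h$. From now on we condition on $c|_D=c_0$ and restrict $c$ to $V=V(H)\setminus D$. By maximality,
$$\Pr(c|_W=c_1)\le\exp\bigl(|W|-r\,e_{c_1}(W)\bigr)$$
for every $W\subseteq V$ and every coloring $c_1$ of $W$. If $W$ is a set determined by $c$, the pair $(W,c|_W)$ thus has entropy at least $\EE(r\,e_c(W)-|W|)$. Its entropy is also at most $\Ent(W)+\EE|W|\log Q$. Therefore
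\begin{equation}
\label{eq:entropy}
r\,\EE\,e_c(W)\le\Ent(W)+(1+\log Q)\,\EE|W| .
\end{equation}

Every coupling of $c$ with independent exponential variables of mean $1$ yields a vector with coordinates $m_v(c)=\EE(X_v\mid c)$. The closure $K$ of the set of these vectors is compact and convex. Put $L=3+\log Q$. We claim that some $m\in K$ satisfies
\begin{equation}
\label{eq:density}
r\,e_c(W)\le2\sum_{v\in W}(m_v(c)+L)\qquad\hbox{for all values of $c$ and all $W\subseteq V$}.
\end{equation}
If not, the separation theorem gives multipliers $y_{c,W}\ge0$ such that, with $w_v=w_v(c)=\sum_{W\ni v}y_{c,W}$, every coupling satisfies
\begin{equation}
\label{eq:dual}
r\,\EE\sum_Wy_{c,W}\,e_c(W)>2\,\EE\sum_vw_v(X_v+L).
\end{equation}
By scaling, we may assume that always $w_v\le1$. Let $W_i=\{v:w_v>2^{-i}\}$. Then $w_v\le\sum_{i\ge1}2^{-i}\one_{v\in W_i}\le2w_v$, and in the same way
$$
\sum_Wy_{c,W}\,e_c(W)\le\sum_{uv\in M(c)}\min\{w_u,w_v\}\le\sum_{i\ge1}2^{-i}e_c(W_i).
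$$
Take the coupling that Lemma \ref{lem:chain} provides for the sets $W_i$. By (\ref{eq:entropy}),
$$
r\sum_{i\ge1}2^{-i}\,\EE\,e_c(W_i)\le\sum_{i\ge1}2^{-i}\,\EE\sum_{v\in W_i}(X_v+L)\le2\,\EE\sum_vw_v(X_v+L).
$$
This contradicts (\ref{eq:dual}) and proves the claim.

As $\alpha>L$, some actual coupling satisfies (\ref{eq:density}) with $\alpha$ in place of $L$. Every nonempty $W$ then contains a vertex $v$ with at most $4(m_v(c)+\alpha)/r$ neighbors of its own color in $W$. Repeatedly placing such a vertex last among the remaining ones gives the ordering.
\end{proof}

The next lemma is the main step. By doubling the number of colors we gain a factor $e^\alpha$ in the exponent, while the degree threshold is only linear in $\alpha$.

\begin{lem}
\label{lem:double}
There is an absolute constant $C_1\ge1$ for which the following holds. Suppose that $H$ has an $(r,h)$-fair random $Q$-coloring. Let $\alpha\ge6+\log Q$ and $t=C_1\alpha/r$. Then there is a set $D$ of at most $h$ vertices such that $H-D$ has a random $2Q$-coloring $\varphi$ and a random vertex ordering with this property. If $S_v$ is the set of edges of $M(\varphi)$ joining $v$ to earlier vertices, then
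\begin{equation}
\label{eq:rare}
\Pr\bigl(|S_v|\ge a_v\hbox{ for all }v\in Y\bigr)\le\exp\Bigl(-e^\alpha r\sum_{v\in Y}a_v\Bigr)
\end{equation}
for every vertex set $Y$ of $H-D$ and all real numbers $a_v\ge t$.
\end{lem}

\begin{proof}
Take $D$, $c$, $X$ and the orderings from Lemma \ref{lem:order}. The orderings and the numbers $d_v(c)$ are now fixed functions of $c$, so we are free to change the probabilities of the values of $c$. Write $u_v=u_v(c)=r\,d_v(c)/\alpha$.

Add to each $X_v$ an independent gamma variable of shape $\alpha$ and scale $1$, and keep the name $X_v$ for the sum. The $X_v$ are now independent with density proportional to $x^\alpha e^{-x}$, and $\EE(X_v\mid c)\ge\alpha u_v/4$. By Lemma \ref{lem:smooth}, we may assume instead that the law of $X$ given $c$ is $\alpha$-regular and that $\EE(X_v\mid c)\ge\alpha u_v/8$.

Let $\Phi(s)=\Pr(X_v\ge s)$, and note that $\Phi(s)\le2^{\alpha+1}e^{-s/2}$. The variables $Z_v=\Phi(X_v)^{1/9}$ are independent with density $9z^8$ on $(0,1)$, so their joint law is $8$-regular. Distinguish whether $X_v\le\alpha\sqrt{u_v}$ or not, and use Lemma \ref{lem:tails}(a). If $C_1$ is large enough, we get for $u_v\ge C_1$ that
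$$
\EE(Z_v\mid c)\le e\Bigl(\frac{32}{\sqrt{u_v}}\Bigr)^{\alpha}+\bigl(4e^{-\sqrt{u_v}/2}\bigr)^{\alpha/9}\le\frac1{16}\,u_v^{-\alpha/3}.
$$
Apply Lemma \ref{lem:smooth} once more, this time to $Z$. We obtain a pair $(c,Z)$ in which the law of $Z$ given $c$ is $8$-regular, and $\EE(Z_v\mid c)\le\frac18u_v^{-\alpha/3}$ whenever $u_v\ge C_1$. Lemma \ref{lem:tails}(b), used for each value of $c$, shows that for all $a_v\ge t$,
\begin{equation}
\label{eq:one}
\Pr\bigl(d_v(c)\ge a_v\hbox{ and }Z_v\ge\tfrac12\hbox{ for all }v\in Y\bigr)\le\exp\Bigl(-\sum_{v\in Y}(ra_v/\alpha)^{\alpha/3}\Bigr).
\end{equation}

The variables $Z_v^9$ are independent and uniform. Hence we can couple two copies $(c_1,Z^{(1)})$ and $(c_2,Z^{(2)})$ of $(c,Z)$ so that
$$(Z_v^{(1)})^9+(Z_v^{(2)})^9=1\qquad\hbox{for every }v.$$
Partition the vertices into $V_1$ and $V_2$ so that $Z_v^{(i)}\ge1/2$ for $v\in V_i$. On $V_i$ use the coloring $\varphi(v)=(i,c_i(v))$ and the ordering that belongs to $c_i$, and put $V_1$ before $V_2$. Then $|S_v|\le d_v(c_i)$ for $v\in V_i$.

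If the event in (\ref{eq:rare}) occurs, then $Y$ has a partition $Y_1\cup Y_2$ such that the $i$th copy satisfies the event in (\ref{eq:one}) for $Y_i$. The probability that two events both occur is at most the geometric mean of their probabilities. Summing over the partitions, we bound the left-hand side of (\ref{eq:rare}) by
$$\prod_{v\in Y}2\exp\bigl(-\tfrac12(ra_v/\alpha)^{\alpha/3}\bigr).$$
We may assume that $C_1\ge e^{18}$. For $u\ge C_1$ and $\alpha\ge6$ we then have $u^{\alpha/3}\ge ue^{3\alpha}\ge2e^\alpha\alpha u+2\log2$, and (\ref{eq:rare}) follows.
\end{proof}

Consider an outcome of Lemma \ref{lem:double}. Call $v$ \emph{heavy} if $|S_v|\ge t$, and \emph{light} otherwise. Coloring greedily inside each class of $\varphi$, we can properly color the light vertices with $2Q\lceil t\rceil$ colors. Let $H'$ be the spanning subgraph of $H-D$ formed by the stars $S_v$ of the heavy vertices. It contains every edge of $M(\varphi)$ between two heavy vertices. Consequently, for every vertex set $B\supseteq D$,
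\begin{equation}
\label{eq:reduce}
\chi(H-B)\le2Q\lceil t\rceil+2Q\,\chi(H'-B).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mathcal D$ be the family of edge sets of $q$-colorable spanning subgraphs of $G$. Put
$$N=2q,\qquad h=\log(4/\delta),\qquad m=\log_2(2/\delta)\le2h .$$
Condition on $G_p$ being $q$-colorable, and let $c$ be a proper $q$-coloring of it. Then $\Pr(F\subseteq M(c))\le(1-p)^{|F|}/\delta$ for all $F\subseteq E(G)$, so $c$ is a $(p,h)$-fair coloring of $G$.

\medskip
\noindent\emph{Case 1: $p>N^{-6}$.}
Apply Lemma \ref{lem:double} to $G$ with $Q=q$, $r=p$ and $\alpha=16\log N$. As $e^\alpha p\ge N^{10}\ge\log(8/p)$, the number $x=p^{-1}\exp(-e^\alpha p)$ is at most $1/8$. Let $\mathcal S$ consist of the stars $S_v$ of the heavy vertices. These are nonempty and pairwise disjoint.

If $F\subseteq\bigcup\mathcal S$, each edge of $F$ lies in the star of one of its ends. There are $2^{|F|}$ ways to assign the edges to their ends. Suppose that an assignment gives $n_v\ge1$ edges to each vertex $v$ of a set $Y$, and none to the other vertices. We sum over the possible sizes $s$ of the stars and use (\ref{eq:rare}). The contribution of this assignment to $\EE\,\Lambda_{\mathcal S}(F)$ is at most
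$$
\prod_{v\in Y}\ \sum_{s\ge\max\{n_v,t\}}2x^s\le\prod_{v\in Y}4x^{n_v}\le(4x)^{|F|}.
$$
Thus $\EE\,\Lambda_{\mathcal S}(F)\le(8x)^{|F|}\le1$.

By Lemma \ref{lem:cover}, there is an outcome in which all but at most $m$ heavy vertices can be split into two sets $U_1$ and $U_2$, such that the stars of the vertices in $U_i$ form a $q$-colorable graph. The product of a proper $q$-coloring of that graph with $\varphi$ is proper on $U_i$. Giving new colors to the omitted vertices and to $D$, we get
$$\chi(G)\le2\cdot2q^2+2q\lceil t\rceil+3h .$$
This suffices, since $t=16C_1(\log N)/p$.

\medskip
\noindent\emph{Case 2: $p\le N^{-6}$.}
Here we raise the density in stages. Let $A=N^8$ and $\rho_j=\min\{1,pA^j\}$, and let $J$ be the least index with $\rho_J=1$. Put $Q_0=q$ and $Q_j=q^2$ for $j\ge1$. We construct graphs $G=H_0\supseteq H_1\supseteq\dots\supseteq H_J$ such that $H_j$ has a $(\rho_j/2,h)$-fair random $Q_j$-coloring.

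Given $H_j$ with $j<J$, apply Lemma \ref{lem:double} with $r=\rho_j/2$ and $\alpha_j=16(j+1)\log N$. Let $D_j$ be the deleted set, let $t_j=2C_1\alpha_j/\rho_j$ be the threshold, and write $\rho=\rho_{j+1}$. For each heavy vertex $v$, choose independently and uniformly a subset of $S_v$ of size $\lceil\rho|S_v|\rceil$. Let $T$ be the union of these subsets. Since $\rho t_j\ge1$, the size chosen at $v$ is at most $2\rho|S_v|$.

To bound $\Pr(F\subseteq T)$, assign the edges of $F$ to their ends as before. A vertex that receives $n_v\ge1$ edges must have $|S_v|\ge\max\{t_j,n_v/(2\rho)\}$. By (\ref{eq:rare}), this holds at all such vertices with probability at most $\exp(-e^{\alpha_j}|F|/(4A))$. Given the stars, all edges of $F$ are chosen with probability at most $(2\rho)^{|F|}$. Since $e^{\alpha_j}=A^{2j+2}\ge4A\log(8A^{j+1})$, we obtain
$$
\Pr(F\subseteq T)\le\Bigl(4pA^{j+1}\exp\bigl(-e^{\alpha_j}/(4A)\bigr)\Bigr)^{|F|}\le(p/2)^{|F|}.
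$$
So Lemma \ref{lem:cover} applies to the family of one-element subsets of $T$. Taking the product of two $q$-colorings, we see that the following event $\mathcal E$ has probability at least $1/2$: some $q^2$-coloring makes at most $m$ edges of $T$ monochromatic.

Fix an outcome of Lemma \ref{lem:double} given which $\mathcal E$ has probability at least $1/2$, and let $H_{j+1}=H_j'$. Only $T$ remains random. Every $F'\subseteq E(H_{j+1})$ is disjoint from $T$ with probability at most $(1-\rho)^{|F'|}$. Hence, for $F\subseteq E(H_{j+1})$,
$$
\EE\,2^{-|F\cap T|}=2^{-|F|}\sum_{F'\subseteq F}\Pr(F'\cap T=\emptyset)\le(1-\rho/2)^{|F|}.
$$
Condition on $\mathcal E$, and let $c$ be a coloring that witnesses it. The probability that $F\subseteq M(c)$ is at most
$$
2\Pr(|F\cap T|\le m)\le2^{m+1}(1-\rho/2)^{|F|}\le e^{h-\rho|F|/2}.
$$
This is the required fair coloring of $H_{j+1}$.

In the last stage $\rho=1$ and $T=E(H_J)$. So $H_J$ becomes $q^2$-colorable after at most $m$ vertices are deleted. Let $B$ consist of these vertices together with $D_0\cup\dots\cup D_{J-1}$. Since $J\le1+\log(1/p)$, we have
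$$|B|\le(J+2)h=O\bigl(\log(2/p)\log(2/\delta)\bigr).$$
Now $2Q_0=N$ and $2Q_j\le N^2$, so repeated use of (\ref{eq:reduce}) gives
$$
\chi(G-B)\le\sum_{j<J}N^{2j+1}\lceil t_j\rceil+N^{2J+1}
\le\frac{64C_1N\log N}{p}\sum_{j\ge0}\frac{j+1}{N^{6j}}+N^{2J+1}.
$$
The series is less than $2$. Moreover $N^{8(J-1)}<1/p$, and so $N^{2J+1}\le N^3p^{-1/4}\le1/p$. The theorem follows from $\chi(G)\le\chi(G-B)+|B|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Let $q$ be the integer part of the stated minimum, and let $\delta=\Pr(\chi(G_p)\le q)$. We may assume that $q\ge1$ and $\delta>0$. If $\gamma$ is small enough, then $2q\le pk$, and
$$4q^2+C\,\frac{q\log(2q)}p\le\frac{4k}9+C\gamma k\le\frac k2 .$$
As $2/p\le k$, Theorem \ref{thm:main} gives $\log(2/\delta)\ge k/(2C\log k)\ge\gamma k/\log k$.
\end{proof}

\end{document}
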